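\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Cover times of diffusive or subdiffusive searchers, uniformly in their number and detection radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time needed by $N$ independent diffusive searchers to come within distance $r$ of every point of a target is known in two limits: one searcher with $r\to0$, and $N\to\infty$ with $r$ fixed. Kim and Lawley, who established the second limit, conjectured that in between the mean is roughly the larger of two expressions suggested by these limits. We find the exact leading order of every moment throughout the whole range of $N$ and $r$, for diffusions with drift on closed manifolds of dimension at least two. The answer is one formula, which inverts the time integral of the heat kernel at the least visited point of the target. It shows that the conjecture fails by an unbounded factor, which we compute. We prove the analogous formula for many subdiffusive searchers, and we determine, for arbitrary compact targets, exactly how fast $r$ may vanish before the Kim--Lawley formulas break down.
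\end{abstract}

\section{Introduction}

When is a team of random searchers slowed by the amount of ground it must inspect, and when by the distance it must travel? Let $X_1,\dots,X_N$ be independent and identically distributed (iid) diffusions with diffusivity $D$ on a closed manifold $M$ of dimension $d\ge2$. If each detects everything within distance $r$, then the \emph{cover time} of a target $U\subseteq M$ is
\[
\sigma_N:=\inf\Big\{t>0:\ U\subseteq\bigcup_{i=1}^N\bigcup_{0\le s\le t}B(X_i(s),r)\Big\}.
\]

Two limits of $\sigma_N$ are well understood. With $\omega_d$ the area of the unit sphere in $\mathbb R^d$, set
\begin{equation}\label{Lambda}
\kappa(r):=\begin{cases}2\pi D/\ln(1/r),&d=2,\\ (d-2)\omega_dDr^{d-2},&d\ge3,\end{cases}
\qquad \Lambda_r:=\frac{\ln(1/r)}{\kappa(r)}.
\end{equation}
For one Brownian searcher and $U=M$, it was proved in \cite{DPR} ($d\ge3$) and \cite{DPRZ} ($d=2$) that $\sigma_1\sim d|M|\Lambda_r$ almost surely as $r\to0$. A limit law on the two-dimensional torus was recently obtained in \cite{DRZ}. For a moderate number of searchers, the rescaling $\sigma_N\approx\sigma_1/N$ was proposed in \cite{CBV}. At the other extreme, Kim and Lawley \cite{KL} extended a one-dimensional result of \cite{MSS} by proving that, for fixed $r$ and any $m\ge1$,
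\begin{equation}\label{KL}
\E[\sigma_N^m]\sim\Big(\frac{(L-r)^2}{4D\ln N}\Big)^m\quad\text{as }N\to\infty.
\end{equation}
Here $L$ is the distance from the starting set to the farthest point of $U$ (their $L$ is our $L-r$). They asked where one limit gives way to the other, and conjectured \cite[section 4]{KL} that
\begin{equation}\label{conj}
\E[\sigma_N]\approx\max\Big\{\frac{\E[\sigma_1]}{N},\frac{(L-r)^2}{4D\ln N}\Big\}.
\end{equation}

The closest work on the intermediate range concerns graphs. The worst-case cover time of $N$ random walks on a discrete torus is known up to constant factors \cite{IKPS,RSS}. Those estimates contain the logarithm of $N$ divided by a single-walk cover time, so they already cast doubt on \eqref{conj}. Linear speed-up, again up to constants, holds for reversible chains as long as $\E[\sigma_1]/N$ exceeds the mixing time \cite{HS}. Sharp constants are known on discrete tori for walks started from stationarity \cite{BFHM}. The corresponding competition for the first passage time to one small target was studied in \cite{ML}.

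In this paper, we find the sharp asymptotics for all $N$ and $r$ at once. Let $p_s(\mu,y)$ be the density of a searcher at time $s$, and define an increasing function $\Phi$ by
\begin{equation}\label{Phi}
\min_{y\in U}\int_0^{\Phi(u)}p_s(\mu,y)\,\dd s=u,\qquad u>0.
\end{equation}
For a target of dimension $\gamma>0$, such as $U=M$ with $\gamma=d$, we prove that
\begin{equation}\label{main0}
\E[\sigma_N^m]\sim\Big[\Big(1-\frac rL\Big)^2\,\Phi\Big(\frac{\gamma\Lambda_r}{N}\Big)\Big]^m\quad\text{as }N+\frac1r\to\infty,
\end{equation}
with no relation imposed between $N$ and $r$.

Three features of \eqref{main0} deserve comment. First, it contains both known limits, since $\Phi(u)$ is asymptotically linear for large $u$ and $\Phi(u)\sim L^2/(4D\ln(1/u))$ for small $u$. Second, the effective number of searchers is $N/\Lambda_r$. The transition occurs at $N\asymp\Lambda_r$, and beyond it $\ln N$ in \eqref{KL} must be replaced by $\ln(N/\Lambda_r)$. As a result, \eqref{conj} is false even up to constant factors. Third, at the transition the cover time has a deterministic limit that is governed by the heat kernel at finite times, drift included.

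Section~\ref{math} states and proves \eqref{main0}, its subdiffusive analog, and a necessary and sufficient condition for \eqref{KL}. Section~\ref{examples} gives examples, and section~\ref{discussion} describes what remains open. An estimate for planar Brownian motion is proved in the Appendix.

\section{General mathematical analysis}\label{math}

\subsection{Setup and main theorem for diffusive search}

Let $M$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\ge2$, with closed geodesic balls $B(x,r)$. We use a unit of length in which $M$ has diameter at most $1/2$. Another unit would shift $\ln(1/r)$ by a constant, which affects none of our asymptotics. The searchers have generator $D\Delta+b\cdot\nabla$, where $b$ is a smooth vector field. Every smooth elliptic diffusion on $M$ has this form for a suitable metric.

Let $p_s(x,y)$ be the transition density with respect to volume, $p_\infty$ the stationary density, and
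\[
G_s(x,y):=\int_0^sp_u(x,y)\,\dd u.
\]
Writing a measure in place of $x$ means integrating against it. The searchers have initial law $\mu$, with support $U_0$. The target $U$ is compact, and we assume throughout that
\[
L:=\max_{y\in U}\dist(U_0,y)>0,\qquad 0<r\le r_0,
\]
where $r_0<L$ is fixed. Put $p_*:=\min_Up_\infty$. Our main theorem uses two further assumptions.
\begin{itemize}
\item[(A1)] For some $\gamma>0$, the target $U$ has upper Minkowski dimension $\gamma$, and $U\cap O$ has Hausdorff dimension $\gamma$ for every open set $O$ that meets $U$.
\item[(A2)] Each point of $U$ is an atom of $\mu$ or has a neighborhood on which $\mu$ has a bounded density.
\end{itemize}
Assumption (A1) holds for $M$, for the closure of any nonempty open set, and for compact submanifolds of positive dimension. Assumption (A2) holds if the searchers start from finitely many points, from a bounded density, or anywhere off the target.

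\begin{theorem}\label{main}
Assume (A1) and (A2). Then \eqref{Phi} defines an increasing homeomorphism $\Phi$ of $(0,\infty)$, with
\begin{equation}\label{Phiasym}
\Phi(u)\sim\frac u{p_*}\quad\text{as }u\to\infty,\qquad
\Phi(u)\sim\frac{L^2}{4D\ln(1/u)}\quad\text{as }u\to0.
\end{equation}
For every $m\ge1$,
\[
\E\Big|\frac{\sigma_N}{(1-r/L)^2\,\Phi(\gamma\Lambda_r/N)}-1\Big|^m\to0\quad\text{as }N+\frac1r\to\infty.
\]
\end{theorem}

In particular, the mean cover time is asymptotically a function of $\E[\sigma_1]/N$ alone when $r$ is small. This gives the correct form of \eqref{conj}.

\begin{corollary}\label{cor}
Assume (A1) and (A2), and let $r\to0$. Then $\E[\sigma_1]\sim\gamma\Lambda_r/p_*$, and
\[
\E[\sigma_N]\sim\Phi\big(p_*\E[\sigma_1]/N\big)\quad\text{uniformly in }N\ge1.
\]
Moreover,
\begin{equation}\label{fail}
\sup_{N\ge2}\ \frac{\E[\sigma_N]}{\max\{\E[\sigma_1]/N,\ (L-r)^2/(4D\ln N)\}}\sim\frac{\ln\Lambda_r}{\ln\ln\Lambda_r}\to\infty.
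\end{equation}
\end{corollary}

\subsection{Extension to subdiffusive search}

For $\alpha\in(0,1)$, let $S$ be the inverse of the stable subordinator with Laplace exponent $\lambda^\alpha$. As in \cite{KL}, the subdiffusive searchers are $X_i(S_i(t))$, where the $S_i$ are iid copies of $S$, independent of the $X_i$. We include ordinary diffusion as the case $\alpha=1$, $S(t)=t$. Define $\Phi_\alpha$ and $c_\alpha$ by
\[
\min_{y\in U}\E\big[G_{S(t)}(\mu,y)\big]=u\ \text{ at }t=\Phi_\alpha(u),\qquad c_\alpha:=\alpha^\alpha(2-\alpha)^{2-\alpha}.
\]

\begin{theorem}\label{mainsub}
Assume (A1) and (A2), and let $\alpha\in(0,1)$. For every $m\ge1$,
\[
\sup_{0<r\le r_0}\E\Big|\frac{\sigma_N}{(1-r/L)^{2/\alpha}\,\Phi_\alpha(\gamma\Lambda_r/N)}-1\Big|^m\to0\quad\text{as }N\to\infty.
\]
\end{theorem}

Here one must let $N\to\infty$, since $\E[\sigma_1]=\infty$ for a subdiffusive searcher. The next theorem gives the exact range of both formulas of \cite{KL}. It needs neither (A1) nor (A2).

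\begin{theorem}\label{range}
Let $\alpha\in(0,1]$, $m\ge1$, and $r=r_N\in(0,r_0]$. Then
\begin{equation}\label{KLsub}
\E[\sigma_N^m]\sim\Big(\frac{c_\alpha(L-r)^2}{4D(\ln N)^{2-\alpha}}\Big)^{m/\alpha}\quad\text{as }N\to\infty
\end{equation}
if and only if $\ln\Lambda_r=o(\ln N)$.
\end{theorem}

For $r\to0$, this condition reads $\ln(1/r)=o(\ln N)$ if $d\ge3$, and $\ln\ln(1/r)=o(\ln N)$ if $d=2$.

\subsection{Proofs}

Rescaling time, we take $D=1$. Positive constants $c,C$ do not depend on $N$ or $r$ and may change from line to line. We write ``whp'' for ``with probability tending to one,'' $\tau(y,r)$ for the hitting time of $B(y,r)$ by one ordinary diffusion, and
\[
n:=N/\Lambda_r.
\]
The main work is the lower bound in Lemma~\ref{key} below. We first collect standard facts and deduce the theorems from Lemmas~\ref{hit}--\ref{key}.

\paragraph{The heat kernel.} We use the following facts \cite{Fr,Mo,Va}. The kernel $p_s$ is smooth and positive for $s>0$, and $p_s(x,\cdot)\to p_\infty$ in $C^1$ exponentially fast, uniformly in $x$. For $s\le1$ we have $p_s(x,y)\le Cs^{-d/2}e^{-c\dist(x,y)^2/s}$, and $4s\ln p_s(x,y)\to-\dist(x,y)^2$ uniformly as $s\to0$. For fixed $s>0$,
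\begin{equation}\label{diag}
\kappa(\dist(x,y))\,G_s(x,y)\to1\quad\text{uniformly as }\dist(x,y)\to0.
\end{equation}
Consequently, for all $s>0$ and $\eps>0$,
\begin{gather}
p_\infty(y)(s-C)\le G_s(x,y)\le \frac{C}{\kappa(\dist(x,y))}+p_\infty(y)s,\label{Glong}\\
c_\eps e^{-(\dist(x,y)+\eps)^2/(4s)}\le G_s(x,y)\le C_\eps(1+s)e^{-(\dist(x,y)-\eps)^2/(4s)},\label{Gshort}
\end{gather}
where the last inequality requires $\dist(x,y)\ge2\eps$.

\paragraph{The clocks.} Let $Z,Z_1,Z_2,\dots$ be iid copies of $S(1)$, so that $Z=1$ if $\alpha=1$. Let $V$ be the infimum of those $v$ for which the paths $X_i[0,vZ_i]$, $1\le i\le N$, come within $r$ of every point of $U$. Since $S$ is continuous and nondecreasing, and $S(t)$ has the law of $t^\alpha Z$, the variables $\sigma_N^\alpha$ and $V$ have the same law.

For $\alpha<1$, the variable $Z$ has a bounded density, and as $z\to\infty$ we have $-\ln\P(Z>z)\sim(1-\alpha)\alpha^{\alpha/(1-\alpha)}z^{1/(1-\alpha)}$ \cite{Zo}. Laplace's method, used in the same way in \cite{Lsub}, gives for $a>0$ and $j\in\{0,1\}$
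\begin{equation}\label{laplace}
-\ln\E\big[(1+vZ)^je^{-a^2/(4vZ)}\big]\sim\Big(\frac{c_\alpha a^2}{4v}\Big)^{1/(2-\alpha)}\quad\text{as }v\to0.
\end{equation}
This is trivially true for $\alpha=1$. The right side equals $\ln n$ at
\[
v=v_n(a):=\frac{c_\alpha a^2}{4(\ln n)^{2-\alpha}}.
\]

\paragraph{The function $\Phi_\alpha$.} Assume (A1) and (A2). For $\eta>0$, put
\begin{gather*}
F_\eta(s,y):=\int_\eta^{\max(s,\eta)}p_u(\mu,y)\,\dd u,\qquad H_v(y):=\E[G_{vZ}(\mu,y)],\\
g_\eta(v):=\min_{y\in U}\E[F_\eta(vZ,y)],\qquad g(v):=\min_{y\in U}H_v(y).
\end{gather*}
As $\eta\downarrow0$, the continuous functions $\E[F_\eta(vZ,\cdot)]$ increase to $H_v$. Hence the last minimum is attained, and $g_\eta\uparrow g$.

At an atom of $\mu$ we have $H_v=\infty$. The other points of $U$ are dense in $U$ by (A1). Near each of them, $p_s(\mu,\cdot)$ is bounded uniformly in $s$, by (A2) and the Gaussian bound. Thus $g$ is both an infimum and a supremum of continuous functions of $v$, so it is continuous. It is strictly increasing because $p_s>0$.

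We also have $\inf_{y\in U}\mu(B(y,L+\eps))>0$ for every $\eps>0$, by compactness of $U_0$. The convergence $p_s\to p_\infty$, together with \eqref{Gshort} and \eqref{laplace}, now gives
\begin{equation}\label{gasym}
g(v)\sim g_\eta(v)\sim p_*v\,\E[Z]\quad(v\to\infty),\qquad
-\ln g(v)\sim\Big(\frac{c_\alpha L^2}{4v}\Big)^{1/(2-\alpha)}\quad(v\to0).
\end{equation}
So $\Phi_\alpha=(g^{-1})^{1/\alpha}$ is a homeomorphism of $(0,\infty)$, and \eqref{Phiasym} holds.

\begin{proof}[Proof of Theorems~\ref{main} and \ref{mainsub}]
Put $v_*:=g^{-1}(\gamma/n)$. We must show that $V/((1-r/L)^2v_*)\to1$ in every $L^m$, along any sequence of pairs $(N,r)$ allowed by the theorems. By \eqref{gasym} and Lemma~\ref{moments}, these ratios are eventually bounded in every $L^m$. It therefore suffices to prove convergence in probability. Passing to a subsequence, we may assume that $r\to r_\infty\in[0,r_0]$ and that $n$ converges in $[0,\infty]$.

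For $\eps\in(0,1/2)$, let $Y$ be a maximal $\eps r$-separated subset of $U$. The target is covered once every ball $B(y,(1-\eps)r)$ with $y\in Y$ has been visited. Hence
\begin{equation}\label{union}
\P(V>v\mid Z_1,\dots,Z_N)\le\sum_{y\in Y}\prod_{i=1}^N\P_\mu\big(\tau(y,(1-\eps)r)>s\big)\Big|_{s=vZ_i}.
\end{equation}

\emph{Case 1: $n\to\infty$.} Put $L':=L-r_\infty$. By \eqref{gasym}, $(1-r/L)^2v_*\sim v_n(L')$. Let $v=\theta v_n(L')$ with $\theta\ne1$ fixed, and take $\eps$ small depending on $\theta$.

Suppose $\theta>1$. By Lemma~\ref{hit}(b) and \eqref{laplace}, a searcher visits a given ball in \eqref{union} by time $vZ$ with probability at least
\[
c\kappa(r)\,\E\big[e^{-(L'+4\eps)^2/(4vZ)}\big]\ge\kappa(r)n^{c-1}.
\]
Since $N\kappa(r)=n\ln(1/r)$ and $|Y|\le Cr^{-d}$, we obtain
\begin{equation}\label{upper1}
\P(V>v)\le Cr^{-d}\exp\big(-n^c\ln(1/r)\big)\to0.
\end{equation}

Suppose $\theta<1$, and choose $y^*\in U$ with $\dist(U_0,y^*)=L$. If $\ln n\sim\ln N$, which is the case when $r_\infty>0$, then Lemma~\ref{hit}(c) and \eqref{laplace} give
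\begin{equation}\label{lower1}
\P(V\le v)\le CN\,\E\big[e^{-(L'-2\eps)^2/(4vZ)}\big]\le Nn^{-1-c}\to0.
\end{equation}
If $r_\infty=0$, let $\mathcal I$ be the set of $i$ for which $X_i$ reaches $B(y^*,2\eps)$ by time $vZ_i$. The same two estimates give
\[
\E\sum_{i\in\mathcal I}(1+vZ_i)\le Nn^{-1-c}=o(\Lambda_r).
\]
Let $O$ be the open ball of radius $\eps$ about $y^*$. For $r<\eps$, points of $O$ can be detected only by searchers in $\mathcal I$, and only after they reach $B(y^*,2\eps)$. Condition on the $Z_i$, on $\mathcal I$, and on the paths up to these hitting times. What remains is a family of independent diffusions, started at points $x_i$ at distance $2\eps$ from $y^*$ and run for times at most $vZ_i$. By \eqref{Glong}, $\sup_OG_{s+1}(x_i,\cdot)\le C(1+s)$. So whp the hypothesis of Lemma~\ref{key} holds with $\eta=1$ and $a=\gamma/2$, and $\P(V\le v)\to0$.

\emph{Case 2: $n$ is bounded.} Now $r\to0$, and $v_*$ converges in $(0,\infty]$. Note that
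\[
Ng(v_*)=\gamma\Lambda_r,\qquad g(v_*)\ge c(1+v_*).
\]
Let $v=\theta v_*$ with $\theta\neq1$ fixed. We will replace sums over $i$ by their means. This is exact if $\alpha=1$. If $\alpha<1$, then $N\to\infty$, and it is justified by Chebyshev's inequality.

Suppose $\theta>1$. There are $\eta,\delta>0$ such that $g_\eta(v)\ge(1+2\delta)g(v_*)$ eventually. If $v_*\to\infty$, this follows from \eqref{gasym}. Otherwise it follows from the strict monotonicity and continuity of $g$ and from $g_\eta\uparrow g$. The function $F_\eta(vZ,\cdot)/v$ and its Lipschitz constant are bounded by $C_\eta Z$. Applying Chebyshev's inequality on a fixed finite net of $U$, we find that whp
\[
\min_{y\in U}\sum_{i=1}^NF_\eta(vZ_i,y)\ge(1+\delta)\gamma\Lambda_r.
\]
By (A1), $|Y|\le r^{-\gamma-o(1)}$. On the event just displayed, Lemma~\ref{hit}(a) bounds \eqref{union} by
\[
r^{-\gamma-o(1)}\exp\big(-(1-\eps)^{d+1}(1+\delta)\gamma\ln(1/r)\big),
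\]
which tends to zero if $\eps$ is small.

Suppose $\theta<1$. There are $\delta>0$ and a point $y\in U$, not an atom of $\mu$, such that $H_v(y)\le(1-2\delta)g(v_*)$ eventually. Indeed, if $v_*\to v_\infty<\infty$, take a minimizer of $H_{\theta'v_\infty}$ for some $\theta'\in(\theta,1)$. If $v_*\to\infty$, take $y$ with $p_\infty(y)$ close to $p_*$.

Near $y$, the functions $p_s(\mu,\cdot)$ are bounded uniformly in $s>0$, and they are equicontinuous for $s$ bounded away from zero. So for every $\eps>0$ there are $\eta\in(0,1]$ and a neighborhood $O$ of $y$, on which $\mu$ has a bounded density, such that
\[
\sup_{w\in O}G_{s+\eta}(\mu,w)\le G_s(\mu,y)+\eps(1+s)\quad\text{for all }s\ge0.
\]
The right side is at most $C(1+s)$. For small $\eps$, it follows that whp
\[
\sum_{i=1}^N\sup_{w\in O}G_{vZ_i+\eta}(\mu,w)\le(1-\delta)\gamma\Lambda_r.
\]
Lemma~\ref{key}, applied conditionally on the $Z_i$, gives $\P(V\le v)\to0$.
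\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
By \eqref{Phiasym} and continuity, $\Phi(u')/\Phi(u)\to1$ uniformly as $u'/u\to1$. The first two claims therefore follow from Theorem~\ref{main}.

Let $R:=\ln\Lambda_r/\ln\ln\Lambda_r$. If $n\le R$, the ratio in \eqref{fail} is at most $Cn/\ln(1+n)=o(R)$. If $n\ge R$, it is at most
\[
(1+o(1))\frac{\ln N}{\ln n}=(1+o(1))\Big(1+\frac{\ln\Lambda_r}{\ln n}\Big)\le(1+o(1))R.
\]
For $n\sim\ln\Lambda_r\,\ln\ln\Lambda_r$, the second term of the maximum dominates, and the ratio is asymptotic to $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{range}]
If $\ln\Lambda_r=o(\ln N)$, then $\ln n\sim\ln N$. The estimates \eqref{upper1} and \eqref{lower1} and Lemma~\ref{moments} use neither (A1) nor (A2), and together they give \eqref{KLsub}.

Otherwise, since $\Lambda_r$ is bounded below, we have $\Lambda_r\ge N^{3\delta}$ along a subsequence for some $\delta>0$. Along it, $r\to0$, and eventually $\kappa(r)\le N^{-\delta}$ because $\Lambda_r\le C\kappa(r)^{-2}$. Let $v=\theta v_N(L)$. Apply Lemma~\ref{hit}(c) to reach $B(y^*,\eps)$, and then Lemma~\ref{hit}(d) to reach $B(y^*,r)$. This gives
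\[
\P(V\le v)\le CN\kappa(r)\,\E\big[(1+vZ)e^{-(L-2\eps)^2/(4vZ)}\big].
\]
By \eqref{laplace}, this tends to zero for some $\theta>1$ and $\eps>0$. Hence \eqref{KLsub} fails.
\end{proof}

\begin{lemma}\label{hit}
Let $\eps,\eta\in(0,1]$. The following hold for all $x,y\in M$, $s>0$, and $0<r\le1/2$.
\begin{itemize}
\item[(a)] If $r$ is sufficiently small, depending on $\eps$ and $\eta$, then
\[
\P_\mu(\tau(y,r)>s)\le\exp\big(-(1-\eps)\kappa(r)F_\eta(s,y)\big).
\]
\item[(b)] $\P_x(\tau(y,r)\le s)\ge c_\eps\kappa(r)\exp\big(-((\dist(x,y)-r)_++\eps)^2/(4s)\big)$.
\item[(c)] $\P_x(\tau(y,r)\le s)\le C_\eps\exp\big(-(\dist(x,y)-r-\eps)_+^2/(4s)\big)$.
\item[(d)] If $\dist(x,y)\ge\eps>r$, then $\P_x(\tau(y,r)\le s)\le C_\eps\kappa(r)(1+s)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\tau=\tau(y,r)$. For $x\notin B(y,r)$, the strong Markov property gives $G_s(x,y)=\E_x[G_{s-\tau}(X(\tau),y);\tau\le s]$. Hence, with $z$ ranging over points at distance $r$ from $y$,
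\begin{equation}\label{fp}
\frac{G_s(x,y)}{\sup_zG_s(z,y)}\le\P_x(\tau\le s)\le\frac{G_{s+1}(x,y)}{\inf_zG_1(z,y)}.
\end{equation}
Part (d) follows from \eqref{diag} and \eqref{Glong}.

For (a), fix a large $T$. If $r$ is small and $\eta\le s\le T$, then \eqref{fp} and \eqref{diag} give
\[
\P_x(\tau\le s)\ge(1-\eps/4)\kappa(r)\int_\eta^sp_u(x,y)\,\dd u.
\]
This also holds for $x\in B(y,r)$, since the right side is then less than one. Integrating in $x$ proves (a) for $s\le T$. For $s>T$, cut $[0,s]$ into intervals with lengths in $[T/2,T]$. If $T$ is large, an interval of length $s'$ contains a hit with conditional probability at least $(1-\eps/2)\kappa(r)p_\infty(y)s'$. Since $F_\eta(s,y)\le(1+\eps/2)p_\infty(y)s$, part (a) follows.

For (b), we may assume $x\notin B(y,r)$ and, by monotonicity, $s\le1$. Then \eqref{fp}, \eqref{Glong}, and \eqref{Gshort} give
\[
\P_x(\tau\le s)\ge c_\eps\kappa(r)e^{-(\dist(x,y)+\eps/2)^2/(4s)}.
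\]
This suffices if $r\le\eps/2$. If $r>\eps/2$, apply it to a ball of radius $\eps/2$ inside $B(y,r)$ whose center is at distance $\dist(x,y)-r+\eps/2$ from $x$.

For (c), we may assume that $s$ is small. Then a diffusion stays within $\eps/2$ of its starting point up to time $s$ with probability at least $1/2$. Hence $\P_x(\tau\le s)\le2\P_x(X(s)\in B(y,r+\eps/2))$, and the uniform limit of $4s\ln p_s$ gives the claim.
\end{proof}

\begin{lemma}\label{moments}
Let $m\ge1$. For all $N\ge1$ if $\alpha=1$, and for all sufficiently large $N$ if $\alpha<1$,
\[
\|V\|_{L^m}\le C_m\frac{(\ln(e+n))^{\alpha-1}}{\ln(1+n)}\quad\text{for all }r\le r_0.
\]
\end{lemma}

\begin{proof}
Let $\alpha=1$. Lemma~\ref{hit}(b) with $\eps=1/2$, iterated over unit time intervals when $s>1$, gives
\[
\sup_{x,y}\P_x(\tau(y,r/2)>s)\le\exp\big(-c\kappa(r)/(e^{1/s}-1)\big).
\]
Take $s=1/\ln(1+n/A)\le A/\ln(1+n)$, where $A$ is a large constant. From any starting points, the $N$ searchers fail to cover $M$ by time $s$ with probability at most $Cr^{-d}r^{cA}\le1/2$. Thus $\P(V>js)\le2^{-j}$ for integers $j\geq 1$, which proves the claim.

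Let $\alpha<1$. Define $z_0$ and $N'$ by
\[
\P(Z\ge z_0)=\tfrac12(1+n)^{-1/2},\qquad N':=\big\lceil\tfrac14N(1+n)^{-1/2}\big\rceil.
\]
Then $z_0\asymp(\ln(e+n))^{1-\alpha}$. Since $n\le CN$, we have $N'\ge c\sqrt N$ and $z_0\le C\ln N$. Let $Z'$ be the $N'$th largest of $Z_1,\dots,Z_N$. Binomial bounds give, for large $N$,
\[
\P(Z'<z_0)\le e^{-c\sqrt N},\qquad \P(Z'<z)\le2^N(Cz)^{N/2}\quad\text{for }z>0.
\]
The second bound shows that $\E[(Z')^{-2m}]\le C$. The first bound and the Cauchy--Schwarz inequality then give $\|1/Z'\|_{L^m}\le C/z_0$.

Now $V\le\sigma'/Z'$, where $\sigma'$ is the ordinary cover time of the $N'$ diffusions with the largest $Z_i$, and $\sigma'$ is independent of $Z'$. Since $\ln(1+N'/\Lambda_r)\ge c\ln(1+n)$, the case $\alpha=1$ completes the proof.
\end{proof}

The last lemma says that a region with too little expected occupation is not covered. Its proof counts excursions across annuli, as in \cite{DPRZ}. It then replaces them by independent ones using rejection sampling, an elementary version of the soft local time coupling of \cite{PT,CGPV}.

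\begin{lemma}\label{key}
Assume (A1). Fix an open set $O$ that meets $U$, and constants $\eta\in(0,1]$, $a\in(0,\gamma)$, and $C_0$. Consider finitely many independent diffusions. Suppose that the $i$th starts from a law $\mu_i$ with density at most $C_0$ on $O$ and runs for a deterministic time $s_i$, and that
\begin{equation}\label{budget}
\sum_i\sup_{w\in O}G_{s_i+\eta}(\mu_i,w)\le a\Lambda_r.
\end{equation}
Then the probability that they come within $r$ of every point of $U\cap O$ tends to zero as $r\to0$, uniformly over all such families.
\end{lemma}

\begin{proof}
Fix $a<a_1<a_2<\gamma'<\gamma$. We will choose $\delta$ small, then $\beta$ small, then $k$ large, and finally let $r\to0$. Each term in \eqref{budget} is at least a positive constant, so there are at most $C\Lambda_r$ diffusions. If $d=2$, shrink $O$ so that it lies in an isothermal chart. By Frostman's lemma \cite{Ma}, there is a probability measure $\nu$ with compact support in $U\cap O$ such that $\nu(B(x,s))\le Cs^{\gamma'}$ for all $x$ and $s$.

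For $y\in\supp\nu$, define coordinates $\psi_y$ and a scale $\rho$ as follows. If $d\ge3$, use normal coordinates at $y$, and let $\rho=r$. If $d=2$, use the isothermal chart, translated and dilated so that it vanishes at $y$ and is isometric there, and let $\rho=r^\beta$. Around centers $y_1,\dots,y_J\in\supp\nu$, put
\begin{align*}
K_j'&=\{|\psi_{y_j}|\le\rho/2\},& K_j&=\{|\psi_{y_j}|\le\rho\},\\
\Sigma_j&=\{|\psi_{y_j}|=k\rho\},& W_j&=\{|\psi_{y_j}|<k^2\rho\}.
\end{align*}
To choose the centers, take a maximal $\rho/4$-separated subset of $\supp\nu$. Split it into a bounded number of $3k^2\rho$-separated classes, and keep the class for which $\sum_j\nu(K_j')$ is largest. Then the $W_j$ have disjoint closures in $O$, and
\begin{equation}\label{centers}
\sum_j\nu(K_j')\ge c,\qquad c\rho^{-\gamma'}\le J\le C\rho^{-d},
\end{equation}
with constants that depend on $k$. After dilation by $1/\rho$ and rescaling of time, the generator on $W_j$ converges to the Euclidean Laplacian as $r\to0$, uniformly in $j$.

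A \emph{visit} to $j$ begins when a diffusion hits $\Sigma_j$ and ends when it next leaves $W_j$. We let visits begun by time $s_i$ run to completion, which only enlarges the detected set. If a diffusion starts in $W_j$, we call $j$ \emph{spoiled} and count no visits to $j$ for that diffusion.

\emph{Step 1: the number of visits.} Let $\chi$ be the Euclidean Green's function of the ball of radius $k^2\rho$, with pole at the center, evaluated at radius $k\rho$:
\[
\chi=\frac{k^{2-d}-k^{4-2d}}{\kappa(r)}\quad(d\ge3),\qquad\chi=\frac{\ln k}{2\pi}\quad(d=2).
\]
We claim that whp every $j$ receives at most $I_1:=\lceil a_1\Lambda_r/\chi\rceil$ visits in total.

Fix $j$, and let $\xi_s$ count the visits to $j$ that one diffusion begins by time $s$. In the Euclidean limit, a visit spends mean time $\chi|K_j|$ in $K_j$, by the mean value property. Visits last a time of order $\rho^2\ll\eta$. So for small $r$, a visit spends mean time at least $(1-\delta)\chi|K_j|$ in $K_j$ during its first $\eta$ time units, wherever on $\Sigma_j$ it starts. Summing over visits gives, for any initial law $\mu'$,
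\begin{equation}\label{mean}
(1-\delta)\chi\,\E_{\mu'}[\xi_s]\le\sup_{w\in K_j}G_{s+\eta}(\mu',w).
\end{equation}
By \eqref{Glong}, it follows for $x\notin W_j$ that
\[
\E_x[\xi_s]\le A_0+A_1s,\qquad A_0:=\frac{C_1}{\chi\kappa(k\rho)},\qquad A_1:=\frac{\max_{K_j}p_\infty}{(1-\delta)\chi}.
\]
Here $C_1\ge1$ does not depend on $\delta,\beta,k$, and $A_0\ge1$ for small $r$.

Put $z:=\delta^2/A_0$ and $f(s):=\sup_{x\notin W_j}\E_x[(1+z)^{\xi_s}]$. We argue as in Kac's moment formula. Use the identity $(1+z)^\xi=1+z\sum_{l=1}^\xi(1+z)^{\xi-l}$ and the strong Markov property at the end of each visit. If the $l$th visit begins at time $T_l$, this gives
\begin{equation}\label{kac}
\E_{\mu'}[(1+z)^{\xi_s}]\le1+z\,\E_{\mu'}\sum_{l:\,T_l\le s}f(s-T_l).
\end{equation}
Since $f$ is nondecreasing, we obtain $f(s)\le1+zA_0f(s)+zA_1\int_0^sf$. Gronwall's inequality, applied first with $\xi_s$ truncated so that $f$ is finite, yields
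\begin{equation}\label{gronwall}
f(s)\le(1-\delta^2)^{-1}\exp\big(zA_1s/(1-\delta^2)\big).
\end{equation}

Let $\bar\xi_i$ be the $i$th term of \eqref{budget} divided by $(1-\delta)\chi$. Then, with an absolute constant $C$,
\[
\ln\E_{\mu_i}[(1+z)^{\xi_{s_i}}]\le(1+C\delta)z\bar\xi_i.
\]
Indeed, if $zA_1s_i\le\delta$, this follows from \eqref{mean}, \eqref{kac}, and $f(s_i)\le1+C\delta$. If $zA_1s_i>\delta$, then $\ln f(s_i)\le(1+C\delta)zA_1s_i$ by \eqref{gronwall}. In this case $s_i$ is large, because $zA_1=O(\kappa(k\rho))\to0$, and so $A_1s_i\le(1+\delta)\bar\xi_i$ by \eqref{Glong}.

By independence, \eqref{budget}, and Markov's inequality, for small $\delta$ the probability that $j$ receives more than $I_1$ visits is at most
\[
\exp\Big(-\frac{a_1-a}2\,\frac{z\Lambda_r}{\chi}\Big)
=\exp\Big(-\frac{(a_1-a)\delta^2}{2C_1}\,\frac{\kappa(k\rho)}{\kappa(r)}\,\ln\frac1r\Big).
\]
The ratio $\kappa(k\rho)/\kappa(r)$ equals $k^{d-2}$ if $d\ge3$ and tends to $1/\beta$ if $d=2$. For small $\beta$ and large $k$, the probability is therefore at most $r^{d+1}$. The claim follows from \eqref{centers}.

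\emph{Step 2: independent visits.} The \emph{core} of a visit to $j$ is its part from the first entrance to $K_j$ onward. It is empty if the visit misses $K_j$. Let $Q_x$ be the law of the core for a path started at $x$, and fix $x_j\in\Sigma_j$. For large $k$ and small $r$,
\begin{equation}\label{harnack}
Q_x\le(1+\delta)Q_{x_j}\quad\text{for all }x\in\Sigma_j.
\end{equation}
To see this, note that for any event $E$ the function $x\mapsto Q_x(E)$ is nonnegative and is annihilated by the generator in $W_j\setminus K_j$. Suppose \eqref{harnack} failed along a sequence with $k\to\infty$ and $k^2\rho\to0$. Dilate $\Sigma_j$ to the unit sphere and normalize these functions at $x_j$. By the Harnack inequality and interior estimates, a subsequence would converge to a positive harmonic function on $\mathbb R^d\setminus\{0\}$ that is not constant on the unit sphere. But every positive harmonic function on $\mathbb R^d\setminus\{0\}$ is radial \cite[Chapter 3]{ABR}.

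For each $j$, prepare an infinite list of iid cores with law $Q_{x_j}$. Take the lists independent of each other and of the starting points. Now construct the diffusions one after another. When a visit to $j$ begins at $x$, read the unused entries of list $j$ in order. Accept an entry $\omega$ with probability $(1+\delta)^{-1}(\dd Q_x/\dd Q_{x_j})(\omega)$, and stop at the first acceptance. The accepted entry has law $Q_x$. Use it as the core, and sample the rest of the visit from its conditional law.

The paths so constructed have the correct joint law. Given the past, each entry read is accepted with probability $1/(1+\delta)$. Let $I_2:=\lfloor a_2\Lambda_r/\chi\rfloor$, and assume $(1+\delta)a_1<a_2$. By a binomial bound, the first $I_1$ visits to $j$ read more than $I_2$ entries with probability at most $e^{-cI_2}$, where $c$ does not depend on $k$. This is at most $r^{d+1}$ for large $k$ and small $r$. Together with Step 1, this shows that whp only the first $I_2$ entries of each list are used.

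Let $E_j$ be the event that the first $I_2$ entries of list $j$ all miss some ball $B(x,r)\subseteq K_j$ with $x\in\supp\nu$. These events are independent of each other and of the starting points. We show in Step 3 that
\begin{equation}\label{sum}
\sum_j\P(E_j)\to\infty.
\end{equation}
A given $j$ is spoiled with probability at most $C\Lambda_r\rho^d\to0$. By Markov's inequality, whp the unspoiled indices carry at least half of the sum \eqref{sum}. Hence whp $E_j$ occurs for some unspoiled $j$. For such $j$, the paths meet $K_j$ only along cores, so a point of $U\cap O$ is undetected.

\emph{Step 3: proof of \eqref{sum}.} If $d\ge3$, then $K_j=B(y_j,r)$, so $E_j$ occurs when the first $I_2$ entries are empty. As $r\to0$, the probability that an entry is nonempty tends to the Euclidean value
\[
\frac{k^{2-d}-k^{4-2d}}{1-k^{4-2d}}=\frac{\chi\kappa(r)}{1-k^{4-2d}}\le k^{2-d}.
\]
For large $k$, this gives $\P(E_j)\ge r^{(a_2+\gamma')/2}$. Now \eqref{sum} follows from \eqref{centers}.

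If $d=2$, dilate $W_j$ to the unit disk. After a time change, which does not affect the sets visited, a visit is a planar Brownian motion with a drift of size $O(\rho)$. Let $\P'$ be the law of $I_2$ independent visits from $x_j$ with this drift removed. By Girsanov's theorem, the relative entropy between the two laws is $O(I_2\rho^2)$. Relative entropy dominates the squared Hellinger distance, so
\[
\P(E_j)\ge\tfrac12\P'(E_j)-CI_2\rho^2.
\]

We apply Lemma~\ref{planar} of the Appendix, with $x_0$ the image of $x_j$, with $I=I_2$, and with
\[
h=\ln\frac{k^2\rho}{4r}\sim(1-\beta)\ln\frac1r.
\]
As the measure we take the image of $\nu|_{K_j'}$ divided by $C\rho^{\gamma'}$, for a suitable $C$. For $x\in K_j'$, the image of $B(x,r)$ lies in the set $T_x$ of that lemma. We also have $I_2\sim a_2\ln^2(1/r)/\ln k$ and $\phi_x(x_0)=\ln k+O(1/k)$. Hence $a_x\in[a_2/2,\gamma']$ for small $\beta$ and large $k$. The lemma and \eqref{centers} give, for every $\eps>0$ and all small $r$,
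\[
\sum_j\P(E_j)\ge c\,e^{-\eps h}\rho^{-\gamma'}-CJI_2\rho^2\ge c\,r^{\eps-\beta\gamma'}-C\ln^2(1/r).
\]
Taking $\eps<\beta\gamma'$ proves \eqref{sum}.
\end{proof}

\section{Examples}\label{examples}

\subsection{Pure diffusion on a torus}

Let $M=U$ be the flat torus with side length $l$, and let all searchers start at one point, with no drift. Then $\gamma=d$ and $L=l\sqrt d/2$. The heat kernel is a product of one-dimensional kernels, so at all times it is smallest at the antipodal point. Thus $\E[\sigma_N]\sim(1-r/L)^2t$, where $t$ solves
\[
\int_0^t\Big(\sum_{j\in\mathbb Z}(-1)^je^{-4\pi^2j^2Ds/l^2}\Big)^d\dd s=\frac{d\,l^d\Lambda_r}{N}.
\]
If $N/\Lambda_r$ converges to a positive constant, the cover time converges to a positive constant, which is strictly larger than the limit of $\E[\sigma_1]/N$. This happens although the second term in \eqref{conj} is negligible.

Conversely, take $d=3$ and $r=N^{-\zeta}$ with $0<\zeta<1$. Now the first term in \eqref{conj} is negligible, yet
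\[
\E[\sigma_N]\sim\frac1{1-\zeta}\,\frac{L^2}{4D\ln N}.
\]
So neither term in \eqref{conj} need be accurate when it dominates the other.

\subsection{Subdiffusion}

Since $\E[S(1)]=1/\Gamma(1+\alpha)$, Theorem~\ref{mainsub} and \eqref{gasym} give
\[
\E[\sigma_N]\sim\begin{cases}
\Big(\dfrac{\Gamma(1+\alpha)\gamma\Lambda_r}{p_*N}\Big)^{1/\alpha}&\text{if }1\ll N\ll\Lambda_r,\\[3mm]
\Big(\dfrac{c_\alpha(L-r)^2}{4D(\ln(N/\Lambda_r))^{2-\alpha}}\Big)^{1/\alpha}&\text{if }N\gg\Lambda_r.
\end{cases}
\]
It was observed in \cite{KL} that many subdiffusive searchers outperform many diffusive ones. These formulas show that this is so when $N\gg\Lambda_r$, and that the ordering is reversed when $1\ll N\ll\Lambda_r$.

\subsection{Drift and target geometry}

For a gradient drift $b=-D\nabla\Psi$, we have $p_\infty\propto e^{-\Psi}$. When $N\ll\Lambda_r$, the cover time is determined by the highest value of $\Psi$ on the target. When $N\gg\Lambda_r$, the drift and the dimension $\gamma$ both disappear from the leading order, and only the farthest point matters.

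The cover time of a finite union of targets is the maximum of their cover times. Theorems~\ref{main} and \ref{mainsub} therefore extend to unions of pieces of different dimensions, provided each piece satisfies our assumptions. Some assumption like (A1) is needed. For a one-point target and $N=1$, the cover time is the hitting time of a small ball, which is asymptotically exponential and does not concentrate.

\section{Discussion}\label{discussion}

We have shown that the small-radius limit of \cite{DPR,DPRZ} and the many-searcher limit of \cite{KL} are the two ends of one formula. This answers the question in \cite{KL} of which regime a given system is in: one compares $\E[\sigma_1]/N$ with the diffusion time $L^2/D$, without a factor $1/\ln N$. The sharp constant comes from the fact that, near a given point, the searchers act only through their total expected occupation density there.

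Several questions remain. For fixed $r$, the framework of \cite{KL} also allows reflecting boundaries and unbounded domains, which we have not treated. For small $r$, we expect a boundary to change the constant, because a ball centered on it is harder to hit. For targets that violate (A1), Theorem~\ref{range} gives the range of the many-searcher formula, but we have not determined the transition. Finally, our results are of leading order. They give neither a rate of convergence nor the law of the fluctuations when $N\asymp\Lambda_r$.

\section{Appendix: A second moment estimate in the disk}

The following lemma is a coarse form of the multiscale second moment method of \cite{DPRZ}. Finitely many scales suffice, because Lemma~\ref{key} can afford to lose a factor $e^{-\eps h}$. For $x$ in the unit disk $\mathbb D\subset\mathbb C$, let
\[
\phi_x(w):=\ln\Big|\frac{1-\bar xw}{w-x}\Big|,\qquad T_x:=\{w\in\mathbb D:\phi_x(w)\ge h\}.
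\]

\begin{lemma}\label{planar}
Fix $k\ge2$, $0<a_0<\gamma'\le2$, and $\eps>0$. The following holds for all sufficiently large $h$. Let $|x_0|=1/k$. Let $\nu$ be a measure on $\{|x|\le1/(2k^2)\}$ that gives every disk of radius $s$ mass at most $s^{\gamma'}$. Let $I$ be an integer such that
\[
a_x:=I\phi_x(x_0)/h^2\in[a_0,\gamma']\quad\text{for all }x\in\supp\nu.
\]
Run $I$ independent planar Brownian motions from $x_0$ until they leave $\mathbb D$. With probability at least $e^{-\eps h}\nu(\mathbb D)$, there is an $x\in\supp\nu$ such that none of them visits $T_x$.
\end{lemma}

\begin{proof}
Along each path, $\phi_x$ is a time-changed linear Brownian motion, absorbed at $0$. Since $I=O(h^2)$, the event $A_x$ that $T_x$ is not visited has probability
\[
P_x=\big(1-\phi_x(x_0)/h\big)^I=e^{-a_xh+O(1)}.
\]
Fix an integer $\ell>9/\eps$ with $\ell\ge3$. Put $\lambda:=\ln h$, and let $\theta$ range over $\{1/\ell,\dots,1-1/\ell\}$. Let $\xi_\theta(x)$ be the total number of crossings made by $\phi_x$ from level $\theta h$ down to level $\theta h-\lambda$. Call $x$ \emph{good} if $A_x$ occurs and
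\[
\lambda\xi_\theta(x)\ge(1-1/\ell)\,a_x(1-\theta)^2h^2\quad\text{for every }\theta.
\]

\emph{One point.} A crossing visits $T_x$ with probability $q=\lambda/((1-\theta)h+\lambda)$. After a crossing, the path leaves $\mathbb D$ before returning to level $\theta h$ with probability $q'=\lambda/(\theta h)$. So one path avoids $T_x$ and makes exactly $j\ge1$ crossings with probability
\[
\frac{\phi_x(x_0)}{\theta h}(1-q)^j(1-q')^{j-1}q'.
\]
Note that $1-(1-q)(1-q')\sim\lambda/(\theta(1-\theta)h)$. Conditioned on avoiding $T_x$, the number of crossings of one path therefore has mean $(1+o(1))\phi_x(x_0)(1-\theta)^2/\lambda$ and second moment $O(h/\lambda^2)$.

The paths remain independent given $A_x$. Hence, given $A_x$, the variable $\lambda\xi_\theta(x)$ has mean $(1+o(1))a_x(1-\theta)^2h^2$ and variance $O(h^3)$. Chebyshev's inequality shows that $\P(x\text{ good})\ge P_x/2$ for large $h$.

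\emph{Two points.} We claim that
\begin{equation}\label{two}
\frac{\P(x\text{ and }y\text{ good})}{P_xP_y}\le e^{8h/\ell}\min\big(|x-y|^{-1},e^h\big)^{\gamma'}.
\end{equation}
Write $|x-y|=e^{-\theta_0h}$. If $\theta_0>1-2/\ell$, the left side is at most $1/P_y\le Ce^{\gamma'h}$, and \eqref{two} holds for large $h$.

Otherwise, choose $\theta\in[\theta_0+1/\ell,\theta_0+2/\ell]$ in our grid. The disk $\{\phi_y\ge\theta h-\lambda\}$ lies within distance $2he^{-\theta h}$ of $y$, and $T_x$ lies within distance $2e^{-h}$ of $x$. So these sets are disjoint for large $h$. Condition on the parts of the paths outside the crossings counted by $\xi_\theta(y)$, including the endpoints of those crossings. This determines $A_x$ and $\xi_\theta(y)$. The crossings become independent Brownian paths conditioned on their exit points.

A M\"obius map takes $\{\phi_y\ge\theta h-\lambda\}$ to the unit disk and $\{\phi_y\ge\theta h\}$ to the concentric disk of radius $1/h$. From any point of the smaller disk, the Poisson kernel is constant up to a factor $1+O(1/h)$. Each crossing therefore visits $T_y$ with conditional probability at least $q(1-C/h)$, whatever its endpoints. It follows that
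\begin{align*}
\P(x\text{ and }y\text{ good})
&\le P_x\exp\big(-q(1-C/h)(1-1/\ell)a_y(1-\theta)^2h^2/\lambda\big)\\
&\le P_xP_y\exp\big(a_y(\theta+2/\ell)h\big)
\end{align*}
for large $h$. Since $a_y\le\gamma'\le2$ and $\theta\le\theta_0+2/\ell$, this proves \eqref{two}.

\emph{Conclusion.} Let $\Xi:=\int P_x^{-1}\mathbf 1\{x\text{ good}\}\,\nu(\dd x)$, so that $\E[\Xi]\ge\nu(\mathbb D)/2$. Summing over dyadic annuli gives
\[
\int\min\big(|x-y|^{-1},e^h\big)^{\gamma'}\nu(\dd y)\le Ch.
\]
By \eqref{two}, $\E[\Xi^2]\le Che^{8h/\ell}\nu(\mathbb D)$. Hence $\P(\Xi>0)\ge\E[\Xi]^2/\E[\Xi^2]\ge e^{-9h/\ell}\nu(\mathbb D)$ for large $h$.
\end{proof}

\end{document}
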